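\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\setlist[enumerate]{itemsep=2pt, topsep=2pt, label=(\roman*)}

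\begin{document}
\title{The isotrivial Mordell--Lang problem modulo large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic $p$ the integral points on a subvariety of a constant semiabelian variety have been described, one prime at a time, by sums of Frobenius orbits. We prove that if the subvariety comes from characteristic zero then a single finite description holds modulo all large primes. Every point modulo $p$ is obtained from one of finitely many characteristic-zero identities in several variables, by substituting powers of Frobenius for the variables. The proof also bounds the heights of the summands, uniformly in $p$ and polynomially in the Euler characteristic of the base curve, with the optimal exponent.
\end{abstract}

\section{Introduction}

Let $U$ be a smooth curve and $G$ a semiabelian variety over a field, and let $\cX \sq U \times G$ be a closed subscheme. We call a morphism $x : U \to G$ a \emph{solution} of $\cX$ if its graph lies in $\cX$. When $G$ is a torus these are the solutions in units of a system of polynomial equations, and when $G$ is an abelian variety they are the rational points of the generic fibre of $\cX$. Describing them is the isotrivial case of the Mordell--Lang problem over function fields.

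In characteristic zero the solutions can be controlled by differentiating the equations \cite{Vol85, BM86, Bui92}. In characteristic $p$ the Frobenius creates new solutions. Following work of Abramovich and Voloch \cite{AV92}, Hrushovski \cite{Hru96} showed that the isotrivial case is the only source of such behavior, and Moosa and Scanlon \cite{MS04} described the solutions, for $G$ over a finite field, in terms of subgroups and sums of Frobenius orbits. Related results for linear equations and recurrences are due to Masser \cite{Mas04} and Derksen \cite{Der07}. The description was made effective by Derksen and Masser \cite{DM12} for linear subvarieties of tori (see also \cite{AB12}), and by Bell, Ghioca and Moosa \cite{BGM} in general.

In all of these theorems $p$ is fixed. The equations, however, often have integer coefficients and can be read modulo every prime. For instance, $x + y - z = 1$ has the solutions
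$$(x,y,z) = \big(t^{q_2 - q_1},\ (1-t)^{q_2},\ t^{q_2 - q_1}(1-t)^{q_1}\big)$$
in $\F_p(t)$, where $q_1, q_2$ are arbitrary powers of $p$ \cite[(1.13)]{DM12}. They arise by putting $t_i = t^{q_i}$ in the identity
$$\frac{t_2}{t_1} + (1 - t_2) - \frac{t_2(1-t_1)}{t_1} = 1,$$
which holds over $\Z$. Leitner \cite{Lei13} solved this equation completely in the group generated by $t$ and $1-t$, and his answer has the same shape for every $p \geq 5$ (see \cite[\S 1]{DM12}). This raises the problem of how the Frobenius orbits of Moosa and Scanlon vary with $p$, and whether they can be predicted from characteristic zero.

We solve this problem for arbitrary $U$, $G$ and $\cX$ over a number field. Over $\Q$ the answer reads as follows; we write $F_q$ for the $q$-power Frobenius morphism.

\begin{theorem*}[\ref{thm-main}]
Let $U$, $G$ and $\cX$ be defined over $\Q$, and suppose that the generic fibre of $\cX \to U$ has dimension at most $d$. There are finitely many tuples $(H; a_0, \dots, a_r; W)$ over $\Qb$, consisting of a subgroup $H \sq G$, morphisms $a_i : U \to G/H$ with $r \leq d$, and a closed subset $W \sq G/H$, with the following properties.
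\begin{enumerate}
\item If $g \equiv a_0(u) + a_1(u_1) + \cdots + a_r(u_r) + w \pmod H$ with $u, u_i \in U$ and $w \in W$, then $(u,g) \in \cX$.
\item For all large $p$, the solutions of $\cX$ over $\overline{\F}_p$ are exactly the morphisms $x$ such that
$$x \equiv a_0 + a_1 \circ F_{q_1} + \cdots + a_r \circ F_{q_r} + w \pmod H$$
for one of these tuples, some powers $q_i$ of $p$ and some $w \in W(\overline{\F}_p)$.
\end{enumerate}
\end{theorem*}

In particular, the uniformity found by Leitner holds for every system of equations over $\Z[t]$ whose unknowns are products of powers of given irreducible polynomials. Moreover, such a system has a solution as soon as it has one modulo every large prime (Corollary \ref{cor-units}).

The theorem rests on a height bound for the $a_i$ in which $p$ does not appear, and which holds in small characteristics too. If $\chi$ measures the Euler characteristic of $U$ and $\eta$ is the height of the equations, the bound is $c(\eta+1)\chi^d$, and it improves to $c(\eta + \chi)$ once $p > c(\eta+\chi)$ (Theorem \ref{thm-height}). The exponent $d$ cannot be lowered. We do not make the constant $c$, or the set of excluded primes, explicit.

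The closest earlier work is that of Derksen and Masser \cite{DM12}. For linear subvarieties of tori they give explicit height bounds in terms of a regulator, some of which are independent of $p$. We follow their general plan of descent: either differentiation gives a smaller variety containing the solution, or a translate of the variety is constant and a power of Frobenius can be removed. Their Wronskians are not available for a general $G$, and we replace them with an estimate for tangent vectors to the Hilbert scheme (Lemma \ref{lem-tangent}). The use of ultraproducts to obtain uniform bounds goes back to Robinson and Roquette \cite{RR75} and to van den Dries and Schmidt \cite{DS84}; compactness arguments of this kind also appear in \cite{Hru96}.

Section \ref{scn-background} collects what we need on heights, Hilbert schemes and ultraproducts. The theorems are proved in Section \ref{scn-main}. Section \ref{scn-examples} contains two examples, the second of which shows that the height bound is sharp.

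Throughout, curves are smooth and geometrically connected. Subgroups and stabilizers are taken in the scheme-theoretic sense, so they may be disconnected or nonreduced. We write $\pi : G \to G/H$ for the quotient map; $G/H$ is again semiabelian.

\section{Background} \label{scn-background}

Unless we say otherwise, $k$ is an algebraically closed field.

\subsection{Curves and heights}

Let $U$ be a curve over $k$ with function field $K$, let $C$ be its smooth completion, of genus $g$, and let $S = C \setminus U$. We put
$$\chi := \max\{1,\ 2g - 2 + \# S\}.$$
A point $z \in \PP^N(K)$ extends to a morphism $C \to \PP^N$, and its height is $h(z) := \deg z^* \cO(1)$. Dividing by the degree of a field of definition extends $h$ to $\PP^N(\overline K)$, and to $\overline K \sq \PP^1(\overline K)$. The heights of $f + f'$ and $ff'$ are at most $h(f) + h(f')$, and $h(1/f) = h(f)$. The height of a root of a monic polynomial is at most the sum of the heights of the coefficients.

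Suppose $k$ has characteristic $p > 0$ and $q$ is a power of $p$. The inclusion $K^q \sq K$ gives the relative Frobenius $F_q : U \to U^{(q)}$. The curve $U^{(q)}$ is obtained from $U$ by raising the coefficients of its equations to the $q$-th power, and it has the same $\chi$.

\subsection{Semiabelian varieties}

Let $G$ be an extension of an abelian variety $A$ by $\Gm^\ell$ over $k$. We write $G(U) \sq G(K)$ for the group of morphisms $U \to G$. The associated $(\PP^1)^\ell$-bundle over $A$ is a projective compactification $\overline G$ on which $G$ acts, with boundary divisors $D_j^0, D_j^\infty$ for $1 \leq j \leq \ell$. Heights on $G$ refer to a projective embedding of $\overline G$.

Let $v$ be a point of $C$, with uniformizer $t$ and completions $\cO_v \sq K_v$. The map $G(\cO_v) \to A(\cO_v) = A(K_v)$ is surjective, so each $x \in G(K_v)$ can be written uniquely as
\begin{equation} \label{eqn-ord}
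x = \lambda(t) + x', \qquad \lambda \in \Hom(\Gm, \Gm^\ell) = \Z^\ell, \quad x' \in G(\cO_v).
\end{equation}
This defines a homomorphism $\ord_v(x) := \lambda$, and a point $x \in G(K)$ lies in $G(U)$ exactly when $\ord_v(x) = 0$ for all $v \in U$. The $j$-th coordinate of $\ord_v(x)$ is the multiplicity of $x^*(D_j^0 - D_j^\infty)$ at $v$. Choose $m$ such that all $\cO(m)(-D_j^0)$ and $\cO(m)(-D_j^\infty)$ are globally generated. Then
\begin{equation} \label{eqn-ord-bound}
\|\ord_v(x)\|_\infty \leq m\, h(x) \ \text{ for } x \in G(K), \qquad \ord_v(x) \in q\Z^\ell \ \text{ for } x \in G(K^q).
\end{equation}

We will also use the following standard rigidity statement.

\begin{lemma} \label{lem-rigid}
Let $U$ and $G$ be defined over $\Qb$ and let $k \supseteq \Qb$. Every algebraic subgroup of $G_k$ is defined over $\Qb$. Every morphism $U_k \to G_k$ is the sum of a constant and a morphism defined over $\Qb$.
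\end{lemma}
\begin{proof}
A subgroup of $G_k$ is the closure of its torsion points, and these lie in $G(\Qb)$. Up to a translation, a morphism $U_k \to G_k$ factors through a homomorphism $J_k \to G_k$, where $J$ is the generalized Jacobian of $C$ with reduced modulus $S$ \cite[Ch. V]{Ser88}. The graph of this homomorphism is a subgroup of the semiabelian variety $(J \times G)_k$, so the first assertion applies to it.
\end{proof}

\subsection{Hilbert schemes} \label{subsn-hilb}

Let $E \supseteq k$ be a field and $Z \sq G_E$ a geometrically integral closed subvariety. Its closure $\overline Z$ defines a point $[Z] \in M(E)$, where $M$ is the Hilbert scheme of $\overline G$ for the Hilbert polynomial of $\overline Z$. We use the following facts \cite{Gro61}, \cite[Ch. 7]{Mil17}.
\begin{enumerate}[(a)]
\item The scheme $M$ is projective over $k$, and $G$, being connected, acts on it by translation. The stabilizer of $[Z]$ is the stabilizer of $Z$.
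\item The tangent space to $M$ at $[Z]$ is $\Hom(I, \cO_{\overline Z})$, where $I$ is the ideal sheaf of $\overline Z$. The first-order deformation given by a tangent vector $\xi$ contains the constant deformation of a point of $Z(E)$ if and only if the ideal $\xi(I) \sq \cO_{\overline Z}$ vanishes at that point.
\item If $y \in M(k)$ has stabilizer $H$, then the orbit map $G/H \to M$ is an immersion.
\end{enumerate}

\subsection{Ultraproducts} \label{subsn-ultra}

Fix a nonprincipal ultrafilter on the positive integers; ``almost all $n$'' refers to it. For each $n$ let $U_n$ be a curve over an algebraically closed field $k_n$ of characteristic $p_n > 0$, with function field $K_n$. Let
$$k \sq K \sq \Omega$$
be the ultraproducts of the fields $k_n \sq K_n \sq \overline{K}_n$. Both $k$ and $\Omega$ are algebraically closed, possibly of characteristic zero.

A finite diagram of $k$-schemes of finite type is defined over a finitely generated subring $R \sq k$. The inclusion of $R$ comes from homomorphisms $R \to k_n$, defined for almost all $n$, so the diagram specializes to almost all $k_n$. It keeps every property that holds over a dense open subset of $\operatorname{Spec} R$. If $V$ specializes to $V_n$, then $V(k)$, $V(K)$ and $V(\Omega)$ are the ultraproducts of the corresponding sets of points of the $V_n$.

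By a \emph{number} we mean an element of the ultrapower of $\mathbb{R}$. Thus $p = (p_n)$, $\chi = (\chi_n)$ and the height of a point over $\Omega$ are numbers. For positive numbers we write $T' = O(T)$ if $T' \leq cT$ for some real $c$, and $T' \gg T$ otherwise. A \emph{power of $p$} is a number $q = (q_n)$ with each $q_n$ a power of $p_n$. The symbols $K^q$, $U(k)$, $G(U)$, $U^{(q)}$ and $F_q$ are interpreted factor by factor.

For a number $T \geq 1$ let
$$\Omega_T := \{f \in \Omega : h(f) = O(T)\}, \qquad K_T := K \cap \Omega_T.$$
A point of $\PP^N(K)$ has height $O(T)$ if and only if it is defined over $K_T$. In particular this condition is preserved by morphisms defined over $k$, and does not depend on the choice of an embedding.

\begin{lemma} \label{lem-fields}
\begin{enumerate}
\item $\Omega_T$ is an algebraically closed field containing $k$. Hence $K_T$ is algebraically closed in $K$.
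\item If $q \gg T$ then $K_T \cap K^q = k$.
\item If $T \geq \chi$ then $K/K_T$ is a regular extension.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the height inequalities above. Part (ii) holds because a nonconstant element of $K_n^{q_n}$ has height at least $q_n$.

For (iii) only separability remains, so we may assume that $p_n = p$ is a fixed prime. By Riemann--Roch there is $t_n \in K_n$ with a single pole, whose order is $2g_n + 1$ or $2g_n + 2$ and is prime to $p$. Then $dt_n \neq 0$ has at most $4g_n + 1$ zeros, so $h(df/dt_n) \leq 2h(f) + 4g_n + 1$ for $f \in K_n$. The derivations $d/dt_n$ therefore define a derivation of $K$ that preserves $K_T$ and has kernel $K^p$. By the Wronskian criterion, $K_T$ and $K^p$ are linearly disjoint over $K_T \cap K^p = (K_T)^p$. By Mac Lane's criterion, $K/K_T$ is separable.
\end{proof}

\section{Main results} \label{scn-main}

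Let $L$ be a number field, which we may take to be Galois over $\Q$. Let $U$ be a curve, $G$ a semiabelian variety and $\cX \sq U \times G$ a closed subscheme, all defined over $L$. Suppose the generic fibre of $\cX \to U$ has dimension at most $d$.

\begin{definition}
A \emph{pattern} for $\cX$ consists of elements $\sigma_1, \dots, \sigma_r \in \Gal(L/\Q)$ with $0 \leq r \leq d$, and of the following data over $\Qb$: an algebraic subgroup $H \sq G$, morphisms $a_0 : U \to G/H$ and $a_i : U^{\sigma_i} \to G/H$, and a closed subset $W \sq G/H$. We require that $(u,g) \in \cX(\Qb)$ whenever
\begin{equation} \label{eqn-pattern}
\pi(g) = a_0(u) + a_1(u_1) + \cdots + a_r(u_r) + w
\end{equation}
for some $u_i \in U^{\sigma_i}(\Qb)$ and $w \in W(\Qb)$.
\end{definition}

Let $\fp$ be a place of $\Qb$ above $p$, with residue field $k_\fp \cong \overline{\F}_p$. Any finite collection of varieties and morphisms over $\Qb$ can be reduced modulo $\fp$ once $p$ is large. We say that a power $q$ of $p$ has \emph{type} $\sigma \in \Gal(L/\Q)$ if $\sigma(\alpha) \equiv \alpha^q \pmod \fp$ for all integers $\alpha$ of $L$. For large $p$ every $q$ has a unique type $\sigma$, and then $(U_\fp)^{(q)} = (U^\sigma)_\fp$.

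\begin{theorem} \label{thm-main}
There is a finite set of patterns for $\cX$ such that the following holds for all large $p$ and all places $\fp$ above $p$. A morphism $x : U_\fp \to G_\fp$ is a solution of $\cX_\fp$ if and only if
\begin{equation} \label{eqn-main}
\pi \circ x = a_0 + a_1 \circ F_{q_1} + \cdots + a_r \circ F_{q_r} + w
\end{equation}
for the reduction of one of these patterns, some powers $q_i$ of $p$ of type $\sigma_i$, and some $w \in W(k_\fp)$.
\end{theorem}

We need three lemmas. The first concerns a single curve. For $q = 1$ it expresses the familiar fact that the logarithmic derivative of a point of $G(U)$ has at most simple poles along $S$. Its main feature is that the height of $x$ does not enter.

\begin{lemma} \label{lem-tangent}
Let $U$ be a curve over an algebraically closed field $k$ of characteristic $p>0$, and let a semiabelian variety $G$ act on a closed subscheme $M \sq \PP^N_k$. Let $x \in G(U)$ and $z \in M(K)$, and suppose that $y := (-x) \cdot z$ lies in $M(K^q)$. Let $D : K^q \to (\Omega^1_{K/k})^{\otimes q}$ be the derivation $f^q \mapsto (df)^{\otimes q}$, and put
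$$\xi := x_*(Dy) \in T_zM \otimes_K (\Omega^1_{K/k})^{\otimes q}.$$
If $\xi \neq 0$, then the Pl\"ucker point of the line in $\PP^N_K$ through $z$ in the direction $\xi$ has height at most $2h(z) + q\chi$.
\end{lemma}
\begin{proof}
We show that $\xi$ is a global section of $z^*T_{\PP^N} \otimes \Omega^1_C(S)^{\otimes q}$. This suffices: by the Euler sequence, the Pl\"ucker coordinates $z \wedge \xi$ are then global sections of $z^*\cO(2) \otimes \Omega^1_C(S)^{\otimes q}$, which has degree at most $2h(z) + q\chi$.

Fix $v \in C$ with uniformizer $t$. Put $\tau = 1$ if $v \in U$ and $\tau = t$ if $v \in S$, so that $dt/\tau$ generates $\Omega^1_C(S)$ at $v$. Write $D = \partial \cdot (dt/\tau)^{\otimes q}$, where $\partial(f^q) = (\tau\, df/dt)^q$. We must show that $\xi_v := x_*(\partial y)$ is regular at $v$.

Let $K_v[\eps]$ and $\cO_v[\eps]$ denote the rings obtained by adjoining $\eps$ with $\eps^{q+1} = 0$. Consider the $k$-algebra homomorphism
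$$\theta : K_v \to K_v[\eps], \qquad f(t) \mapsto f(t + \tau\eps).$$
It maps $\cO_v$ into $\cO_v[\eps]$, and $\theta(f^q) = \theta(f)^q = f^q + \eps^q \partial(f^q)$. In particular $\theta(y) = y + \eps^q \partial y$.

The point $\gamma := \theta(x) - x$ lies in $G(\cO_v[\eps])$. If $v \in U$ this holds because $x \in G(\cO_v)$. If $v \in S$ it follows from \eqref{eqn-ord}, because $\theta(\lambda(t)) - \lambda(t) = \lambda(1 + \eps)$. Since $M$ is projective, $z \in M(\cO_v)$ and so $\theta(z) \in M(\cO_v[\eps])$. Hence the point
$$(-\gamma) \cdot \theta(z) = (x - \theta(x)) \cdot \theta(x) \cdot \theta(y) = x \cdot (y + \eps^q \partial y) = z + \eps^q \xi_v$$
lies in $M(\cO_v[\eps])$. In an affine chart of $\PP^N$ containing $z(v)$, this says that the coordinates of $\xi_v$ lie in $\cO_v$.
\end{proof}

For the next three statements we work in the setting of \S\ref{subsn-ultra}, with $G$ a semiabelian variety over the ultraproduct $k$. Let $x \in G(U)$ and let $Z \sq G_K$ be a geometrically integral closed subvariety containing $x$. Put
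$$z := [Z] \in M(K), \qquad y := (-x) \cdot z = [Z - x].$$
If $y \notin M(k)$ there is a largest power $q$ of $p$ with $y \in M(K^q)$, because the same is true in almost all factors. We call it the \emph{level} of $(Z,x)$. If $y \in M(k)$ the level is $\infty$. We put $K^\infty := k$ and agree that $\infty \gg T$ for all $T$.

\begin{lemma} \label{lem-cut}
If $Z$ is defined over $K_T$ and $(Z,x)$ has level $q \neq \infty$, then $x$ lies in a proper closed subset of $Z$ defined over $K_{T + q\chi}$.
\end{lemma}
\begin{proof}
Trivializing each $\Omega^1_{K_n/k_n}$, the derivations $D$ of Lemma \ref{lem-tangent} give a $k$-derivation $\partial : K^q \to K$ with kernel $K^{pq}$. As $q$ is maximal, $\partial y \neq 0$, and so $\xi := x_*(\partial y)$ is a nonzero tangent vector at $z$. Put $T' = T + q\chi$. By Lemma \ref{lem-tangent}, applied in almost all factors, the line through $z$ in the direction $\xi$ is defined over $K_{T'}$. So is $z$, and therefore so is some nonzero multiple of $\xi$.

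By \S\ref{subsn-hilb}(b), $\xi(I)$ is then a nonzero ideal sheaf on the integral scheme $\overline Z$, defined over $K_{T'}$. Its zero locus meets $Z$ in a proper closed subset, and we claim that this subset contains $x$.

The scheme $\overline Z - x$ is defined over $K^q$ and contains the origin of $G$. The deformation $\partial y$ is its base change along the homomorphism $f \mapsto f + \eps\, \partial f$ from $K^q$ to $K[\eps]/(\eps^2)$. This homomorphism fixes $k$, so the deformation contains the constant deformation of the origin. Translating by $x$ and applying \S\ref{subsn-hilb}(b) proves the claim.
\end{proof}

\begin{lemma} \label{lem-split}
Suppose that $Z$ is defined over $K_T$ and $(Z,x)$ has level $q \gg T$. Then there are a subgroup $H \sq G$ and an integral closed subvariety $Y \sq G' := G/H$ with trivial stabilizer, both defined over $k$, and points $a, b \in G'(U)$ such that
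$$\pi(x) = a + b, \qquad a \in G'(K_T), \qquad b \in Y(K^q), \qquad Z = \pi^{-1}(a + Y).$$
\end{lemma}
\begin{proof}
The orbit maps $G_K \to M_K$ of $z$ and of $y$ have the same scheme-theoretic image $B$. Scheme-theoretic images commute with field extension, so $B$ is defined both over $K_T$ and over $K^q$. Each graded piece of its homogeneous ideal has a unique basis in reduced echelon form. Hence $B$ is defined over $K_T \cap K^q$, which equals $k$ by Lemma \ref{lem-fields}(ii).

The orbit of $z$ is open and dense in $B_\Omega$, so it contains a point $y_0 \in B(k)$. Then $y_0 = [Y_0]$ for an integral closed subvariety $Y_0 \sq G$. Let $H$ be its stabilizer. By flat descent $Y_0 = \pi^{-1}(Y)$, where $Y \sq G'$ is integral and has trivial stabilizer.

By \S\ref{subsn-hilb}(c), the orbit map of $y_0$ identifies $G'$ with a subscheme of $M$ that contains $z$ and $y$. Thus $z = a \cdot y_0$ with $a \in G'(K_T)$, and $y = (-b) \cdot y_0$ with $b \in G'(K^q)$. The first equation says that $Z = \pi^{-1}(a + Y)$. From $y = (-x) \cdot z$ we get $\pi(x) = a + b$, and since $x \in Z$ it follows that $b \in Y$.

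It remains to show that $a, b \in G'(U)$. This is clear if $q = \infty$, because $b$ is then constant. Otherwise, for almost all $n$ and all $v \in U_n$ we have
$$\ord_v(a_n) = -\ord_v(b_n) \equiv 0 \pmod{q_n}, \qquad \|\ord_v(a_n)\|_\infty \leq m\,h(a_n) < q_n,$$
by \eqref{eqn-ord-bound} for $G'$. Here $m$ is chosen over $k$, so it is independent of $n$. Hence $\ord_v(a_n) = \ord_v(b_n) = 0$.
\end{proof}

Combining the last two lemmas gives the decomposition from which both of our theorems follow. The height of a morphism on $U^{(q)}$ is always computed on $U^{(q)}$.

\begin{proposition} \label{prop-key}
Let $\eta \geq 0$ be a number, let $X \sq G_K$ be a closed subset of dimension at most $d$ defined over $K_{\eta+1}$, and let $x \in G(U)$ lie in $X$. Then there are a subgroup $H \sq G$ over $k$, an integer $r \leq d$, powers $1 = q_0 < q_1 < \cdots < q_r$ of $p$, and points $a_i \in (G/H)(U^{(q_i)})$ such that:
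\begin{enumerate}
\item $\pi(x) = a_0 + a_1 \circ F_{q_1} + \cdots + a_r \circ F_{q_r}$;
\item $\pi^{-1}\big(a_0 + a_1(u_1) + \cdots + a_r(u_r)\big) \sq X$ for all $u_i \in U^{(q_i)}(k)$;
\item $h(a_0) = O((\eta+1)\chi^d)$, and $h(a_i) = O(\chi^d)$ for $i \geq 1$;
\item if $p \gg \eta + \chi$, then $h(a_0) = O(\eta + \chi)$, and $h(a_i) = O(\chi)$ for $i \geq 1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $d$, for all sequences of curves and all $G$ at once. If $d = 0$ then $x \in G(K_{\eta+1})$ by Lemma \ref{lem-fields}(i), and we take $H = 0$, $r = 0$ and $a_0 = x$. Assume that $d \geq 1$.

For $T \geq 1$ let $Z_T$ be the smallest closed subvariety of $G_{K_T}$ containing $x$. It lies in $X$ when $T \geq \eta + 1$. It is geometrically integral when $T \geq \chi$, by Lemma \ref{lem-fields}(iii). We first find $T \leq (\eta+1)\chi^d$ and $Z \sq X$ to which Lemma \ref{lem-split} applies.

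If $p \gg \eta + \chi$ we take $T = \eta + \chi$ and $Z = Z_T$. By Lemma \ref{lem-cut} and the minimality of $Z_T$, the level of $(Z,x)$ is not $1$. It is therefore at least $p \gg T$.

Otherwise, put $T_j = (\eta + 1)\chi^j$ for $0 \leq j \leq d+1$. The dimensions of the $Z_{T_j}$ are nonincreasing and lie between $0$ and $d$, so $\dim Z_{T_j} = \dim Z_{T_{j+1}}$ for some $j \leq d$. Take $T = T_j$ and $Z = Z_{T_{j+1}}$. Then $Z_\Omega$ is an irreducible component of $(Z_T)_\Omega$ with its reduced structure, so it is defined over the algebraically closed field $\Omega_T$. Its Hilbert point lies in $M(\Omega_T) \cap M(K) = M(K_T)$, so $Z$ is defined over $K_T$. If the level $q$ of $(Z,x)$ were $O(T)$, then $T + q\chi = O(T_{j+1})$ and Lemma \ref{lem-cut} would contradict the minimality of $Z_{T_{j+1}}$. Hence $q \gg T$.

In both cases Lemma \ref{lem-split} gives a quotient $\pi_1 : G \to G'$, a subvariety $Y$ and points $a, b$. If $b \in G'(k)$ we are done, with $r = 0$ and $a_0 = a + b$.

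If not, write $b = b' \circ F_{q_1}$ with $b' \in G'(U^{(q_1)})$ and $q_1$ maximal. Then $q_1 \geq q > 1$. We now work on the curves $U^{(q_1)}$, with field $K' = K^{q_1}$. Since $Y$ has trivial stabilizer, the orbit map of $[Y]$ is an immersion of $G'$. As $b' \notin G'(K'^{\,p})$, the pair $(Y, b')$ has level $1$. By Lemma \ref{lem-cut}, $b'$ lies in a closed subset $X' \subsetneq Y_{K'}$ defined over $K'_{\chi + 1}$, and $\dim X' \leq d - 1$.

Apply the induction hypothesis to $b'$ and $X'$, with $\chi$ in place of $\eta$. It gives a quotient $\pi_2 : G' \to G''$, powers $q'_i$ and points $a'_i$ for $0 \leq i \leq r'$, where $r' \leq d-1$. We set
$$\pi = \pi_2 \pi_1, \qquad a_0 = \pi_2(a), \qquad a_{i+1} = a'_i, \qquad q_{i+1} = q_1 q'_i.$$
Then (i) holds. So do (iii) and (iv): we have $h(a_0) = O(T)$ and $h(a'_i) = O((\chi + 1)\chi^{d-1})$, and the latter improves to $O(\chi)$ when $p \gg \chi$.

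For (ii), let $V \sq G''$ be the set of points whose fibre under $\pi_2$ lies in $Y$. It is closed because $\pi_2$ is flat, and it is defined over $k$. Fix $u_2, \dots, u_r$. By induction, $a_1 + a_2(u_2) + \cdots + a_r(u_r)$ lies in $V(K')$. In almost all factors this morphism sends the generic point of the curve into $V_n$, and so it sends the whole curve into $V_n$. Hence $w := a_1(u_1) + \cdots + a_r(u_r)$ lies in $V(k)$ for every $u_1$, and
$$\pi^{-1}(a_0 + w) = \pi_1^{-1}\big(a + \pi_2^{-1}(w)\big) \sq \pi_1^{-1}(a + Y) = Z \sq X.$$
This completes the induction.
\end{proof}

The next example explains why conjugates of $U$ appear in Theorem \ref{thm-main}.

\begin{example}
Let $L$ be a quadratic field with nontrivial automorphism $\sigma$. Let $U$ be a projective curve of genus at least $2$ over $L$ that has a rational point and is not isomorphic to $U^\sigma$ over $\Qb$. Embed $U^\sigma$ in its Jacobian $G$ and let $\cX = U \times U^\sigma$. By the Riemann--Hurwitz formula every solution over $\Qb$ is constant. If $p$ is large and inert in $L$, however, the odd powers $q$ of $p$ have type $\sigma$ and each $F_q$ is a solution. These solutions come from the pattern in which $H = 0$, $a_0 = 0$, $W = \{0\}$ and $a_1$ is the embedding of $U^\sigma$.
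\end{example}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The condition defining a pattern is an inclusion of constructible sets, so it remains true modulo $\fp$ for large $p$. Putting $u_i = F_{q_i}(u)$ in \eqref{eqn-pattern} then shows that every $x$ satisfying \eqref{eqn-main} is a solution.

Suppose that no finite set of patterns accounts for all solutions. There are only countably many patterns, and we enumerate them. For each $n$ choose a place $\fp_n$ above a prime $p_n > n$, at which the first $n$ patterns can be reduced, and a solution $x_n$ of $\cX_{\fp_n}$ that comes from none of them. Form the ultraproducts of \S\ref{subsn-ultra} with $k_n = k_{\fp_n}$ and $U_n = U_{\fp_n}$. Reduction gives an embedding $\Qb \sq k$, and $\chi = O(1)$.

We claim that the field $K_T$ for $T = 1$ is the function field $k(U)$ of $U_k$. It clearly contains $k(U)$. Conversely, fix $P \in C(\Qb)$. By Riemann--Roch, a function of height at most $e$ on $C_{\fp_n}$ is a quotient of two sections of $\cO((e + 2g)P)$. For almost all $n$ these sections are $k_n$-linear combinations of the reductions of a fixed basis over $\Qb$. This proves the claim, and the same argument applies to each conjugate of $U$.

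Apply Proposition \ref{prop-key}, with $\eta = 0$, to $x = (x_n)$ and the generic fibre of $\cX_k$. As $\Gal(L/\Q)$ is finite, each $q_i$ has the same type $\sigma_i$ in almost all factors; put $\sigma_0 = 1$. The $a_i$ have height $O(1)$, so by the claim they are rational maps from $U^{\sigma_i}_k$ to $G_k/H$. They are morphisms, since a point sent to the boundary would give such a point in almost all factors.

By Lemma \ref{lem-rigid}, $H$ is defined over $\Qb$, and so are the $a_i$ after subtracting constants. With these new $a_i$, equation \eqref{eqn-main} holds for $x$, with $w \in (G/H)(k)$ the sum of the constants.

Let $W \sq G/H$ be the set of all $w'$ such that \eqref{eqn-pattern}, with $w'$ in place of $w$, implies $(u,g) \in \cX$. The scheme of tuples $(u, u_1, \dots, u_r, w', g)$ satisfying \eqref{eqn-pattern} is flat over the coordinate $w'$, and the complement of $W$ is the image of an open subset of it. Hence $W$ is closed and defined over $\Qb$, and its formation commutes with extension of scalars. We have thus constructed a pattern.

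Finally, $w \in W(k)$. Indeed, for fixed $u_1, \dots, u_r$ the pairs $(u,g)$ satisfying \eqref{eqn-pattern} form a scheme that is flat over $U_k$. Its generic fibre lies in $\cX_k$ by Proposition \ref{prop-key}(ii), so all of its points do. It follows that $x_n$ comes from this one pattern for almost all $n$. For $n$ larger than the index of the pattern, this contradicts the choice of $x_n$.
\end{proof}

For tori over $\Q(t)$ the theorem becomes a statement about exponents. Let $P_1, \dots, P_m \in \Z[t]$ be nonconstant, irreducible and pairwise coprime, and let $\Gamma \cong \Z^m$ be the multiplicative group that they generate.

\begin{corollary} \label{cor-units}
Consider a system of polynomial equations with coefficients in $\Z[t]$, to be solved in $x \in \Gamma^N$. There are finitely many tuples $(\pi; a_0, \dots, a_r)$, where $\pi : \Gm^N \to \Gm^s$ is a surjective monomial map and $a_i \in \Gamma^s$, and there is an integer $n_0 \geq 1$, such that the following hold for all large $p$.
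\begin{enumerate}
\item A point $x \in \Gamma^N$ is a solution modulo $p$ if and only if $\pi(x) = a_0 a_1^{q_1} \cdots a_r^{q_r}$ for one of the tuples and some powers $q_i$ of $p$.
\item Whether the system has a solution modulo $p$ depends only on the class of $p$ modulo $n_0$.
\item If $p \equiv 1 \pmod{n_0}$, the system has a solution modulo $p$ if and only if it has one in characteristic zero.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm-main} with $L = \Q$, $G = \Gm^N$ and $U$ the complement in $\mathbb{A}^1$ of the roots of the $P_j$. Setting two of the variables $u, u_1, \dots, u_r$ equal turns a pattern into a pattern. After enlarging our finite set we may therefore assume that $q_0 = 1, q_1, \dots, q_r$ are distinct in \eqref{eqn-main}. By moving constants into $W$, we may also assume that each $a_i$ which is a constant multiple of an element of $\Gamma^s$ lies in $\Gamma^s$. For large $p$ the $P_j$ keep their degrees and remain separable and coprime, so no element of $\Gamma$ other than $1$ reduces to a constant.

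Let $x \in \Gamma^N$ satisfy \eqref{eqn-main}, and let $\alpha, \beta \in k_\fp$ be roots of the same $P_j$. Then
$$0 = \ord_\alpha \pi(x) - \ord_\beta \pi(x) = \sum_{i=0}^r q_i \big(\ord_{\alpha^{q_i}} a_i - \ord_{\beta^{q_i}} a_i\big).$$
The terms in parentheses are bounded independently of $p$ and the $q_i$ are distinct powers of $p$, so for large $p$ each of these terms vanishes. Since Frobenius permutes the roots of $P_j$, each $a_i$ has the same order at all of these roots. Hence $a_i \in \Gamma^s$, and $a_i \circ F_{q_i} = a_i^{q_i}$ modulo $p$. The constant $w$ now lies in the reduction of $\Gamma^s$, so $w = 1$. For large $p$ this forces $1 \in W$ in characteristic zero. Keeping only the patterns with all $a_i \in \Gamma^s$ and $1 \in W$, we obtain (i).

Let $n_0$ be a common multiple of the finite indices $[\Gamma^s : \pi(\Gamma^N)]$. Whether $a_0 a_1^{q_1} \cdots a_r^{q_r}$ lies in $\pi(\Gamma^N)$ depends only on the $q_i$ modulo $n_0$, which gives (ii). If $p \equiv 1 \pmod{n_0}$ and there is a solution modulo $p$, then $a_0 a_1 \cdots a_r = \pi(x')$ for some $x' \in \Gamma^N$. Putting all $u_i = u$ in \eqref{eqn-pattern} shows that $x'$ is a solution in characteristic zero. The converse follows by reduction.
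\end{proof}

We now turn to the height bound in arbitrary positive characteristic. To avoid choosing an embedding of $G/H$, we define the height of a point of $(G/H)(K)$ to be the infimum of the heights of its preimages in $G(\overline K)$.

\begin{theorem} \label{thm-height}
Let $\mathcal G$ be an extension of a projective abelian scheme by a split torus over a finitely generated ring $R$, with a fixed projective embedding of its compactification. Given integers $\delta, d \geq 0$, there is a constant $c$ with the following property.

Let $R \to k$ be a homomorphism to an algebraically closed field of characteristic $p > 0$, let $G = \mathcal G_k$, and let $U$ be a curve over $k$ with function field $K$. Let $X \sq G_K$ be a closed subset of dimension at most $d$, defined by forms of degree at most $\delta$ whose coefficients have height at most $\eta$. Then for every $x \in G(U)$ lying in $X$ there are a subgroup $H \sq G$ cut out by forms of degree at most $c$, an integer $r \leq d$, powers $1 = q_0 < \cdots < q_r$ of $p$, and morphisms $a_i : U^{(q_i)} \to G/H$ such that:
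\begin{enumerate}
\item $\pi(x) = a_0 + a_1 \circ F_{q_1} + \cdots + a_r \circ F_{q_r}$;
\item $\pi^{-1}\big(a_0 + a_1(u_1) + \cdots + a_r(u_r)\big) \sq X$ for all $u_i \in U^{(q_i)}(k)$;
\item $h(a_0) \leq c(\eta+1)\chi^d$, and $h(a_i) \leq c\chi^d$ for $i \geq 1$;
\item if $p > c(\eta + \chi)$, then $h(a_0) \leq c(\eta + \chi)$, and $h(a_i) \leq c\chi$ for $i \geq 1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose not. For each $n$ choose a counterexample with $c = n$, and form ultraproducts. The maps $R \to k_n$ give a map $R \to k$, and hence a semiabelian variety $G$ over $k$. Discarding linearly dependent forms, we may assume that the $X_n$ are defined by boundedly many forms. Their ultraproduct is then a closed subset $X \sq G_K$ defined over $K_{\eta+1}$. It has dimension at most $d$, because fibre dimension is constructible.

Apply Proposition \ref{prop-key} and specialize the result. The subgroups $H_n$ are cut out by forms whose degrees do not depend on $n$, and (i) holds for almost all $n$. So does (ii), since otherwise the ultraproduct of the offending points would violate Proposition \ref{prop-key}(ii). By Lemma \ref{lem-fields}(i), a point of $G/H$ of height $O(T)$ has a preimage in $G$ of height $O(T)$. Hence (iii) holds for almost all $n$, with a constant independent of $n$. If $p_n > n(\eta_n + \chi_n)$ for almost all $n$, then $p \gg \eta + \chi$ and the same is true of (iv); otherwise (iv) is vacuous for almost all $n$. For large $n$ this contradicts our choice.
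\end{proof}

\section{Examples} \label{scn-examples}

The first example shows that disconnected subgroups and congruence conditions on $p$ cannot be avoided. The second shows what happens when $p$ is small compared with $\chi$.

\paragraph{Example 1:} Let $\Gamma$ be generated by $t$ and $1-t$, let $p$ be odd, and consider the equation
$$\frac{x^4}{t} + \frac{y^4}{1-t} = 1, \qquad x, y \in \Gamma.$$
Given a solution modulo $p$, write $x^4/t = f^q$ with $f$ not a $p$-th power. Then $f$ and $1 - f$ lie in $\Gamma$, so $f$ has degree one by the Mason--Stothers inequality. Checking the six elements of degree one in $\Gamma$ gives $f = t$ or $f = 1-t$. The order of $x^4/t$ at $t = 0$ is odd, so $f = t$. The solutions are therefore given by
$$(x^4, y^4) = (t, 1-t) \cdot (t, 1-t)^q,$$
which is the description of Corollary \ref{cor-units} with $H = \mu_4 \times \mu_4$. They exist exactly when $p \equiv 3 \pmod 4$. The same argument with $q = 1$ shows that there are none in characteristic zero.

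\paragraph{Example 2:} Let $d \geq 1$, let $q > 1$ and $\eta$ be powers of $p$, and let $U = \PP^1 \setminus \PP^1(\F_q)$ over $k = \overline{\F}_p$. Then $\chi = q - 1$. Put $z_0 = t^\eta$, and let $X \sq G = \Gm^{3d}$ be the linear variety of dimension $d$ parametrized by
$$\big(z_i,\ z_i - 1,\ z_i - z_{i-1}\big)_{1 \leq i \leq d}.$$
Its equations have coefficients of height at most $\eta$. Taking $z_i = t^{\eta q^i}$ gives a point $x \in G(U)$ on $X$, because $z_i - z_{i-1} = (t^q - t)^{\eta q^{i-1}}$. For the Segre embedding we have $h(x) \geq \eta q^d$.

Take any decomposition of $x$ satisfying (i) and (ii) of Theorem \ref{thm-height}. We claim that $H$ is finite and that $a_1, \dots, a_r$ are constant. Let $\Sigma \sq G$ be the preimage of the closure of the product of the images of $a_1, \dots, a_r$. It is equidimensional and defined over $k$, and we must show that it is finite. Choose $x_0 \in G(\overline K)$ above $a_0$. Then $x \in x_0 V \sq X$ for some irreducible component $V$ of $\Sigma$.

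Suppose that $z_1, \dots, z_{i-1}$ each take a single value on $x_0V$, so that $z_{i-1} = \lambda := t^{\eta q^{i-1}}$ there. If $z_i$ took more than one value, the projection of $x_0V$ to the $i$-th triple of coordinates would be dense in the curve
$$\{(z, z-1, z-\lambda)\} \cong \PP^1 \setminus \{0, 1, \lambda, \infty\}.$$
This curve would then be a translate of a curve defined over $k$, which is impossible because the cross-ratio $\lambda$ is not in $k$. By induction on $i$, $V$ is a point, and the claim follows.

Every preimage of $a_0$ is therefore a constant multiple of $x$, and so
$$h(a_0) \geq \eta(\chi+1)^d.$$
Thus, in every positive characteristic, the bound for $h(a_0)$ in Theorem \ref{thm-height}(iii) has the correct order in both $\eta$ and $\chi$. For $\eta = 1$ and $q = p$ we get $p = \eta + \chi$ and $h(a_0) \geq p^d$. Hence for $d \geq 2$ the hypothesis of Theorem \ref{thm-height}(iv) cannot be weakened to $p \geq \eta + \chi$.

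\end{document}
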